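\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{exa}[thm]{Example}

\newcommand{\af}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\zt}{\zeta}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\OI}{\mathcal{O}_{\infty}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Prim}{\mathrm{Prim}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\lr}[1]{\langle #1 \rangle}

\title[Extremal richness and Rokhlin actions]{Extremal richness of crossed products by actions with the Rokhlin property}
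\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L55; Secondary 46L05, 46L80.}

\begin{document}

\begin{abstract}
We extend the permanence theorem of Osaka and Phillips for crossed products by Rokhlin actions. We show that:
\begin{itemize}
\item Rokhlin actions of finite groups preserve extremal richness. This answers their question.
\item The Rokhlin actions of a second countable compact group preserve extremal richness if and only if the group has finitely many connected components.
\item Direct limit decompositions with arbitrary weakly semiprojective building blocks are preserved, with no assumption on quotients, corners, or generators of the blocks.
\end{itemize}
The counterexamples for groups with infinitely many components are separable, unital, nuclear, and purely infinite.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

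Our aim is to decide when the Rokhlin property carries extremal richness from a C*-algebra to a crossed product. Osaka and Phillips~\cite{OP} proved that many classes of unital C*-algebras are closed under crossed products by Rokhlin actions of finite groups. Among them are the algebras of stable rank one and the isometrically rich algebras. Both classes lie in the class of extremally rich algebras of Brown and Pedersen~\cite{BP}, and Question~4.4 of~\cite{OP} asks whether this larger class is closed as well. Let $G$ be a second countable compact group. We prove the following.
\begin{itemize}
\item Suppose that $G$ has finitely many connected components; for instance, $G$ may be finite or a compact Lie group. If $\af$ is a Rokhlin action of $G$ on a $\sigma$-unital extremally rich C*-algebra $A$, then $A^G$ and $C^*(G,A,\af)$ are extremally rich (Theorem~\ref{T:Pos}).
\item If $G$ has infinitely many components, then $G$ has a Rokhlin action on a separable unital nuclear extremally rich C*-algebra for which neither the fixed point algebra nor the crossed product is extremally rich (Theorem~\ref{T:Main}).
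\item For every $G$, the fixed point algebra of a Rokhlin action on a unital direct limit of weakly semiprojective C*-algebras is a direct limit of a subsequence of the same algebras (Theorem~\ref{T:Lim}). This removes the conditions on quotients, corners, and finite generation from Theorem~3.5 of~\cite{OP}.
\end{itemize}
The first two statements are the main result. The third is a short application of one of the tools.

The difficulty is that quasi-invertibility involves the orthogonality of two ideals, and this is not preserved by local approximation (Example~5.3 of~\cite{BP}). Averaging a quasi-invertible element over a Rokhlin tower gives an invariant element which is quasi-invertible only modulo an ideal. We observe that this ideal has a finite composition series whose subquotients are induced from proper open subgroups. The element can then be corrected one subquotient at a time, by induction on the group. If there are infinitely many components, the induction need not terminate. Our counterexample realizes such an infinite descent.

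The results of~\cite{OP} were extended to nonunital algebras by Santiago~\cite{Sa}, and to compact groups by Gardella~\cite{G1}. Barlak and Szab\'o~\cite{BS} derived such results from the fact that $A^G\to A$ is sequentially split. Both \cite{G1} and~\cite{BS} treat direct limits of certain classes of weakly semiprojective algebras. For extremal richness, the only earlier results known to us are the stable rank one case and, for finite groups, the isometrically rich case, which includes the prime case (Proposition~4.2 and Corollary~4.3 of~\cite{OP}). Sequential splitting alone cannot give Theorem~\ref{T:Pos}, since the inclusion $A^G\to A$ is sequentially split in our counterexample too.

Section~\ref{S:QI} contains lemmas on quasi-invertible elements and a criterion for a purely infinite C*-algebra to be extremally rich. The permanence theorems are in Section~\ref{S:Pos}. Section~\ref{S:Cx} sets up a class of one dimensional complexes, from which the counterexample is built in Section~\ref{S:Neg}.

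Ideals are closed and two sided. We write $\wt A$ for $A$ if $A$ is unital, and for its unitization otherwise.

\section{Quasi-invertibility and approximation}\label{S:QI}

Let $A$ be a unital C*-algebra. An element $x$ is left invertible modulo an ideal $I$ exactly when $x^*x+b$ is invertible for some $b\in I_+$. One may take $b$ to be a multiple of an element of any given approximate identity for~$I$.

\begin{dfn}[\cite{BP}]
An element $x\in A$ is \emph{quasi-invertible} if there are ideals $I,J$ with $I\cap J=0$ such that $x$ is left invertible modulo $I$ and right invertible modulo $J$. A C*-algebra $A$ is \emph{extremally rich} if the quasi-invertible elements are dense in $\wt A$.
\end{dfn}

By Theorem~1.1 of~\cite{BP}, $x$ is quasi-invertible if and only if it has closed range (that is, $0$ is not an accumulation point of the spectrum of $x^*x$) and its kernel and cokernel projections $p$ and $q$ satisfy $qAp=0$. So a quasi-invertible element is quasi-invertible in every quotient, and in every unital subalgebra containing it. Extremal richness passes to hereditary subalgebras and is invariant under Morita equivalence~\cite{BP}. Part~(2) of the next lemma is a form of the lifting property in Theorem~6.1 of~\cite{BP}.

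\begin{lem}\label{L:QI}
Let $A$ be unital and let $x\in A$.
\begin{enumerate}
\item If $x$ is quasi-invertible modulo each of finitely many ideals whose intersection is zero, then $x$ is quasi-invertible.
\item If $A$ is extremally rich and $x$ is quasi-invertible modulo $L$, then there are arbitrarily small $l\in L$ such that $x+l$ is quasi-invertible.
\end{enumerate}
\end{lem}

\begin{proof}
For~(1), embed $A$ in the direct sum of the quotients and use the closed range criterion.

For~(2), let bars denote images in $A/L$. Choose $s\in A/L$ with $s\ov x=1-p$ and $\ov xs=1-q$, where $p$ and $q$ are the kernel and cokernel projections of $\ov x$. The derivative of $(a,b)\mapsto a\ov xb$ at $(1,1)$ is $(a,b)\mapsto a\ov x+\ov xb$. Since $q(A/L)p=0$, it has the bounded right inverse $d\mapsto(qds,sd)$. By the implicit function theorem, if $y\in A$ is close to $x$, then $\ov y=\ov a\,\ov x\,\ov b$ with $a,b\in A$ close to~$1$. Take $y$ quasi-invertible, and set $l=a^{-1}yb^{-1}-x$.
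\end{proof}

We use pure infiniteness in the sense of~\cite{KR}. It passes to ideals and quotients, and it holds for every algebra of the form $A\otimes\OI$. In a purely infinite algebra, nonzero projections are properly infinite, and $a\precsim b$ whenever $a,b$ are positive and $a$ is in the ideal generated by~$b$. In the separable case we also have the following (Proposition~2.7 and Lemma~2.9 of~\cite{PR}). An ideal is generated by one projection if and only if its primitive ideal space is compact. Every projection in the ideal generated by a hereditary subalgebra is equivalent to a projection in that subalgebra.

The next lemma adapts an argument used for simple algebras in~\cite{Ro}.

\begin{lem}\label{L:Left}
Let $A$ be unital, and let $q\in A$ be a projection which generates a purely infinite ideal $I$. If $qx=0$ and $x$ is left invertible modulo $I$, then $x+k$ is left invertible for some arbitrarily small $k\in qA$.
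\end{lem}

\begin{proof}
Choose $b\in I_+$ with $x^*x+b$ invertible. Since $b\precsim q$, there is $k\in qA$ with $k^*k$ so close to $b$ that $x^*x+k^*k$ is invertible. Then $(x+tk)^*(x+tk)=x^*x+t^2k^*k$ is invertible for all $t>0$.
\end{proof}

\begin{prp}\label{P:Crit}
Let $A$ be separable, unital, and purely infinite, and suppose that every ideal is generated by projections. Assume that whenever $I_0,I_1$ are ideals, each generated by one projection, and $z\in K_0(I_0+I_1)$, there are ideals $J_i\subset I_i$ such that, with $J=J_0+J_1$,
\[
J_0\cap J_1=0,\qquad I_0+J=I_1+J,\qquad z\mapsto0\ \text{ in }K_0\big((I_0+I_1)/J\big).
\]
Then $A$ is extremally rich.
\end{prp}

\begin{proof}
Every ideal is the closure of a directed union of ideals generated by single projections. Let $x\in A$ and $\ep>0$, and set $b=(\ep-|x|)_+$. Then $x$ is left invertible modulo the ideal generated by $b$. Hence it is left invertible modulo an ideal $I_0$ generated by a projection $p_0\in\ov{bAb}$. We have $\|xp_0\|\le\ep$. Replace $x$ by $x(1-p_0)$. Then do the same to the adjoint, with $\ep$ so small that left invertibility modulo $I_0$ is retained. It therefore suffices to approximate an element $x$ for which there are projections $p_i$, generating ideals $I_i$, such that $xp_0=p_1x=0$, and $x$ is left invertible modulo $I_0$ and right invertible modulo~$I_1$.

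Set $I=I_0+I_1$. Then $x$ is invertible modulo $I$. Let $z\in K_0(I)$ be its index, and choose $J_0,J_1$ by the hypothesis. The required conditions persist if the $J_i$ are replaced by sufficiently large subideals generated by single projections: use continuity of $K_0$, and the fact that a projection in the closure of a directed union of ideals lies in one of them. So assume that $J_i$ is generated by a projection $q_i\le p_i$.

We claim that the image $\ov x$ of $x$ in $A/J$ is a limit of invertible elements. This is clear if $\ov I=0$. Otherwise each of $\ov p_0$ and $\ov p_1$ generates $\ov I$. Lemma~\ref{L:Left} gives a left invertible $y\in\ov x+\ov I$ close to $\ov x$. Then $y'=y(1-\ov p_0)$ is close to $\ov x$, has closed range, and has kernel projection $\ov p_0$. Its cokernel projection $c$ is in $\ov I$, and $[c]=[\ov p_0]$ in $K_0(\ov I)$ because the index vanishes. Modulo the ideal generated by $c$, the element $y'$ is right invertible, so $y$ is invertible and $\ov p_0=0$. Thus $c$ and $\ov p_0$ are full properly infinite projections in $\ov I$ with the same class. By~\cite{Cu} there is $v$ with $v^*v=\ov p_0$ and $vv^*=c$. Since $y'+tv$ is invertible for $t>0$, the claim follows.

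Now choose $w\in A$ close to $x$ and invertible modulo $J$. Replacing $w$ by $(1-q_1)w(1-q_0)$, we may assume that $wq_0=q_1w=0$. Lemma~\ref{L:Left}, applied in $A/J_0$, gives a small $k_1\in J_1$ such that $w+k_1$ is left invertible modulo $J_0$. Symmetrically, there is a small $k_0\in J_0$ such that $w+k_0$ is right invertible modulo $J_1$. Then $w+k_0+k_1$ is quasi-invertible.
\end{proof}

\section{Permanence theorems for actions with the Rokhlin property}\label{S:Pos}

Throughout, $G$ is a second countable compact group and actions are continuous. Write $A_\infty=\ell^\infty(A)/c_0(A)$. Given an action $\af$, let $A_{\infty,\af}$ be the image of the subalgebra of $\ell^\infty(A)$ on which $G$ acts continuously.

\begin{dfn}[\cite{Iz,HW,G1}]
An action $\af$ of $G$ on a $\sigma$-unital C*-algebra $A$ has the \emph{Rokhlin property} if, for every separable invariant subalgebra $D\subset A$, there is a unital homomorphism from $C(G)$ to the quotient of $A_{\infty,\af}\cap D'$ by the annihilator of $D$ which is equivariant for left translation.
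\end{dfn}

Multiplication then gives an equivariant homomorphism
\[
\rho\colon C(G,D)\to A_{\infty,\af},
\]
for the diagonal action, which sends each constant function $d$ to $d$. The Rokhlin property passes to open subgroups $H$, since a choice of coset representatives gives a unital $H$-equivariant homomorphism $C(H)\to C(G)$. It also implies that $C^*(G,A,\af)$ is Morita equivalent to $A^G$ (Section~2 of~\cite{G1}). Part~(1) of the next lemma is from \cite{G1} and~\cite{BS}.

\begin{lem}\label{L:Av}
Let $\af$ be an action of $G$ on $A$ with the Rokhlin property.
\begin{enumerate}
\item For each separable invariant $D\subset A$ there is a homomorphism $\psi\colon D\to(A^G)_\infty$ which is the identity on $D^G$.
\item Quasi-invertible elements of $\wt A^G$ are quasi-invertible in $\wt A$.
\item Let $I,J\subset A$ be invariant ideals, and let $x\in\wt A^G$. If some $y\in\wt A$ with $\|x-y\|<\ep$ is left invertible modulo $I$ and right invertible modulo $J$, then there is such a $y$ in $\wt A^G$.
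\end{enumerate}
\end{lem}

\begin{proof}
For $b\in D$ define $\sigma_b\in C(G,D)$ by $\sigma_b(g)=\af_g(b)$. This function is invariant. Set $\psi(b)=\rho(\sigma_b)$. Averaging a representing sequence shows that $\psi(b)\in(A^G)_\infty$. This proves~(1).

For~(2), the kernel and cokernel projections $p,q$ of a quasi-invertible element of $\wt A^G$ lie in $A^G$ and satisfy $qA^Gp=0$. Let $a\in qAp$, and take $D$ containing $a,p,q$. For $b\in qDp$ we have $\rho(\sigma_b)\in q(A^G)_\infty p=0$. By a partition of unity argument, the functions $f\sigma_b$, with $f\in C(G)$ and $b\in qDp$, span a dense subspace of $C(G,qDp)$. So $\rho$ vanishes on that space, and $a=\rho(a)=0$.

For~(3), invariant ideals have invariant approximate identities. So there are invariant $b\in I_+$ and $c\in J_+$ such that $y^*y+b$ and $yy^*+c$ are invertible. Choose $D$ containing $b,c$, and so large that $x,y\in D+\C1$. Extend $\psi$ unitally. Then $\psi(y)^*\psi(y)+b$ and $\psi(y)\psi(y)^*+c$ are invertible, and $\|\psi(y)-x\|<\ep$. Take a late term of a sequence representing $\psi(y)$.
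\end{proof}

\begin{thm}\label{T:Pos}
Let $\af$ be an action of $G$ with the Rokhlin property on a $\sigma$-unital extremally rich C*-algebra $A$. Suppose that $G$ has finitely many connected components. More generally, suppose that some open subgroup $N\subset G$ leaves invariant every ideal generated by a projection. Then $A^G$ and $C^*(G,A,\af)$ are extremally rich.
\end{thm}

\begin{proof}
Close projections are equivalent, so the ideal generated by a projection has an open stabilizer. If $G$ has finitely many components, we may therefore take $N$ to be the identity component. In general we may assume that $N$ is normal. It suffices to treat $A^G$. We use induction on $n=[G:N]$, so we assume that $A^H$ is extremally rich for all subgroups $H$ with $N\subset H\subsetneq G$.

Let $x\in\wt A^G$ and $\ep>0$. Choose a quasi-invertible $y\in\wt A$ with $\|x-y\|<\ep$. Its kernel and cokernel projections lie in $A$, and generate $N$-invariant ideals $I$ and $J$ with $I\cap J=0$. Let $\widehat I$ and $\widehat J$ be the sums of the translates of $I$ and of $J$. For nonempty $S\subset G/N$, and for $1\le k\le n$, put
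\[
K_S=\widehat J\cap\bigcap_{gN\in S}\af_g(I)
\qquad\text{and}\qquad
L_k=\sum_{|S|=k}K_S .
\]
Then $\af_g(K_S)=K_{gS}$, and the $L_k$ form a decreasing sequence of invariant ideals. We have $L_1=\widehat I\cap\widehat J$. Also $L_n=0$, because $\af_g(I)\cap\af_g(J)=0$ for every~$g$.

Lemma~\ref{L:Av}(3) gives $x_1\in\wt A^G$ with $\|x-x_1\|<\ep$ which is left invertible modulo $\widehat I$ and right invertible modulo $\widehat J$. Thus $x_1$ is quasi-invertible modulo $L_1$.

Suppose that $k<n$ and that $x_k\in\wt A^G$ is quasi-invertible modulo $L_k$. We construct $x_{k+1}\in\wt A^G$, within $\ep$ of $x_k$, which is quasi-invertible modulo $L_{k+1}$. Let bars denote images in $\wt A/L_{k+1}$. If $S\ne S'$ have $k$ elements, then $K_S\cap K_{S'}\subset L_{k+1}$. So
\[
\ov L_k=\bigoplus_{|S|=k}\ov K_S .
\]
Choose one $S$ in each $G$-orbit of $k$-element subsets, and let $H$ be its stabilizer. Since $0<k<n$, we have $N\subset H\subsetneq G$. So $\wt A^H$ is extremally rich. The image of $x_k$ is quasi-invertible in the subalgebra $\wt A^H/L_k^H$ of $\wt A/L_k$. By Lemma~\ref{L:QI}(2) there is $l\in L_k^H$ with $\|l\|<\ep$ such that $x_k+l$ is quasi-invertible in $\wt A^H$. By Lemma~\ref{L:Av}(2) for $H$, it is quasi-invertible in $\wt A$. Let $m_S$ be the component of $\ov l$ in $\ov K_S$. It is $H$-invariant, so $m_{gS}=\af_g(m_S)$ is well defined for $g\in G$.

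The sum $m=\sum_{|S|=k}m_S$ is $G$-invariant, and $\|m\|<\ep$. Set $M_S=\bigoplus_{S'\ne S}\ov K_{S'}$. If $S$ is one of the chosen sets, then $\ov x_k+m$ agrees modulo $M_S$ with the corresponding element $\ov x_k+\ov l$. So it is quasi-invertible modulo $M_S$. By invariance, this holds for all $S$. The $M_S$ have zero intersection, so $\ov x_k+m$ is quasi-invertible by Lemma~\ref{L:QI}(1). Lift $m$ to an invariant element of norm less than $\ep$, and add it to $x_k$ to obtain $x_{k+1}$.

Since $L_n=0$, the element $x_n$ is quasi-invertible in $\wt A$, and hence in $\wt A^G$. Finally, $\|x-x_n\|<n\ep$.
\end{proof}

We turn to direct limits. A separable C*-algebra is \emph{weakly semiprojective} if every homomorphism from it to an algebra $\prod_mB_m/\bigoplus_mB_m$ lifts to $\prod_mB_m$. The proof below is a one sided intertwining argument of the kind used in Section~1 of~\cite{OP} and in~\cite{Th}. Injectivity comes from passing through the original system, so no hypothesis on quotients is needed.

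\begin{thm}\label{T:Lim}
Let $A=\varinjlim A_n$, with separable unital weakly semiprojective C*-algebras $A_n$ and unital maps. Let $\af$ be an action of $G$ on $A$ with the Rokhlin property. Then $A^G\cong\varinjlim A_{n_k}$ for some subsequence and some unital maps. If $G$ is finite, then $C^*(G,A,\af)\cong\varinjlim M_{|G|}(A_{n_k})$.
\end{thm}

\begin{proof}
Put $B=A^G$. Let $\mu_m\colon A_m\to A$ be the canonical maps, and let $\psi\colon A\to B_\infty$ be as in Lemma~\ref{L:Av}(1). Suppose we are given a unital homomorphism $\bt\colon A_n\to B$, finite sets $F\subset A_n$ and $F'\subset B$, and $\ep>0$. Lift the composite $A_n\to B\subset A\subset\prod_m A_m/\bigoplus_m A_m$. For large $m$, the $m$th coordinate is a unital homomorphism $\theta\colon A_n\to A_m$ with
\[
\|\theta(a)\|<\|\bt(a)\|+\ep
\qquad\text{and}\qquad
\|\mu_m\theta(a)-\bt(a)\|<\ep
\qquad(a\in F),
\]
and moreover $\dist(b,\mu_m(A_m))<\ep$ for $b\in F'$. Now lift $\psi\mu_m$. Since $\psi$ is contractive and fixes $B$, a late coordinate is a unital homomorphism $\bt'\colon A_m\to B$ with $\|\bt'\theta(a)-\bt(a)\|<\ep$ for $a\in F$ and $\dist(b,\bt'(A_m))<\ep$ for $b\in F'$.

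Fix a dense sequence $(b_j)$ in $B$. Start with a late coordinate of a lift of $\psi\mu_1$, and iterate. We get $\bt_k\colon A_{n_k}\to B$, $\theta_k\colon A_{n_k}\to A_{n_{k+1}}$, and finite sets $F_k\subset A_{n_k}$ with $\theta_k(F_k)\subset F_{k+1}$, such that
\[
\|\theta_k(a)\|<\|\bt_k(a)\|+2^{-k}
\qquad\text{and}\qquad
\|\bt_{k+1}\theta_k(a)-\bt_k(a)\|<2^{-k}
\qquad(a\in F_k),
\]
and $\dist(b_j,\bt_k(F_k))<2^{-k}$ for $j<k$. We also arrange that, for each $k$, every term of a dense sequence in $A_{n_k}$ is mapped into some $F_l$. The $\bt_k$ then converge pointwise to a homomorphism $\bt\colon\varinjlim(A_{n_k},\theta_k)\to B$. If $a\in F_k$ has image $a'$ in the limit, then $\|\bt(a')-\bt_k(a)\|\le2^{1-k}$ and $\|a'\|\le\|\bt(a')\|+3\cdot2^{-k}$. So $\bt$ is surjective and isometric.

Let $G$ be finite, and let $u_g$ be the standard unitaries of the crossed product. If $(e_g)$ is a good enough Rokhlin tower, the elements $u_ge_1u_h^*$ are close to matrix units for a unital copy of $M_{|G|}$. The projection $p=|G|^{-1}\sum_gu_g$ is close to $|G|^{-1}\sum_{g,h}u_ge_1u_h^*$, so it is equivalent to a minimal projection of this copy. The corner at $p$ is isomorphic to $A^G$. Hence $C^*(G,A,\af)\cong M_{|G|}(A^G)$.
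\end{proof}

\section{Complexes of uniserial C*-algebras}\label{S:Cx}

From now on all C*-algebras are separable and nuclear. We use freely that if $S$ is simple, then every ideal of $S\otimes X$ has the form $S\otimes I$. The complexes defined here are modelled on the one dimensional noncommutative CW~complexes of~\cite{ELP}. They are designed so that an edge can be replaced by another complex.

\begin{dfn}
A nonzero unital C*-algebra $R$ is \emph{uniserial} if its ideals form a finite chain. Its smallest nonzero ideal is denoted $R^\circ$. For a unital C*-algebra $X$, set
\[
R\lr X=R\otimes1+R^\circ\otimes X\subset R\otimes X.
\]
\end{dfn}

The ideal $R^\circ$ is simple and essential, so $R$ is primitive. The algebra $R\lr X$ is an extension of $R/R^\circ$ by $R^\circ\otimes X$.

\begin{lem}\label{L:Uni}
If $R$ and $R'$ are uniserial, then so is $R\lr{R'}$. Its smallest nonzero ideal is $R^\circ\otimes R'^\circ$, and $R\lr{R'}\lr X=R\lr{R'\lr X}$.
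\end{lem}

\begin{proof}
Let $I$ be an ideal of $R\lr{R'}$ with $I\cap(R^\circ\otimes R')=R^\circ\otimes M$, where $M\ne R'$. Choose a state $\omega$ on $R'$ vanishing on $M$. For $y\in I$, the element $(\id\otimes\omega)(y)$ annihilates $R^\circ$, so it is zero. It has the same image in $R/R^\circ$ as $y$. Hence $I\subset R^\circ\otimes R'$. Thus every ideal is comparable with $R^\circ\otimes R'$, and the assertions follow.
\end{proof}

\begin{dfn}
An \emph{interval} is a unital C*-algebra $X$ with characters $\chi_0,\chi_1$ and a central element $\zt$ such that $0\le\zt\le1$ and $\chi_i(\zt)=i$. Morphisms of intervals, and group actions on them, preserve these data. Put $X_\bullet=\ker\chi_0\cap\ker\chi_1$.

A \emph{cut} of $X$ is a pair of ideals $(Y_0,Y_1)$ with $Y_0\cap Y_1=0$ and $\chi_i(Y_i)\ne0$. Its \emph{remainder} is $\ov X=X/(Y_0+Y_1)$. The cut is \emph{null} if $[1]=0$ in $K_0(\ov X)$, and \emph{essential} if $[1]$ has infinite order there.
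\end{dfn}

For every cut we have $\chi_{1-i}(Y_i)=0$, and $X_\bullet$ maps onto $\ov X$. We write $C$ for the interval $C([0,1])$. There is a unique morphism $C\to X$, given by $f\mapsto f(\zt)$. All cuts of $C$ are essential, since $[0,1]$ is connected.

\begin{dfn}
A \emph{complex} $\cD$ consists of:
\begin{enumerate}
\item A unital C*-algebra $V$ with finitely many ideals, all of whose primitive quotients are uniserial. Its primitive ideals are called \emph{vertices}.
\item A finite set of \emph{edges}, and for each edge $e$ a uniserial algebra $R_e$.
\item Unital homomorphisms $\ph_{e,0},\ph_{e,1}\colon V\to R_e$ which induce one and the same surjection $V\to R_e/R_e^\circ$. Their kernels $e(0)$ and $e(1)$ are required to be vertices, and are called the \emph{ends} of $e$.
\end{enumerate}
For an interval $X$, define
\[
\cD[X]=\Big\{(a,f)\in V\oplus\bigoplus_eR_e\lr X\colon(\id\otimes\chi_i)(f_e)=\ph_{e,i}(a)\text{ for all }e,i\Big\}.
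\]
\end{dfn}

There is an exact sequence
\begin{equation}\label{E:Seq}
0\longrightarrow\bigoplus_eR_e^\circ\otimes X_\bullet\longrightarrow\cD[X]\longrightarrow V\longrightarrow0.
\end{equation}
It has a positive linear section $\sigma$, whose $e$-component is
\[
\sigma(a)_e=\ph_{e,0}(a)\otimes(1-\zt)+\ph_{e,1}(a)\otimes\zt.
\]
The functor $X\mapsto\cD[X]$ therefore preserves injections and direct limits. The sequence also shows that the primitive ideals of $\cD[X]$ are the preimages of the vertices, together with the kernels of the maps
\begin{equation}\label{E:Pt}
(a,f)\mapsto(\id\otimes\pi)(f_e),
\end{equation}
where $e$ is an edge and $\pi$ is an irreducible representation of $X$ with $\pi(X_\bullet)\ne0$. If $(a,f)$ comes from $\cD[C]$, then $f_e$ is a continuous function $[0,1]\to R_e$, and its image under~(\ref{E:Pt}) is $f_e(\pi(\zt))\otimes1$.

\begin{dfn}
A \emph{pattern} is a complex $\cD'$ whose vertex algebra is written as $V'=\C\oplus V''\oplus\C$, where $V''$ maps onto $R_{e'}/R_{e'}^\circ$ for every edge $e'$. We make $V'$ an interval using the two outer summands and the element $(0,\frac12,1)$. We make $\cD'[X]$ an interval using the same characters and the element $\sigma(0,\frac12,1)$.
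\end{dfn}

The last element is central, because the maps $\ph_{e',i}$ send central elements to scalars.

\begin{lem}\label{L:Comp}
Let $\cD$ be a complex and let $\cD'$ be a pattern. There is a complex $\cD\cD'$ with vertex algebra $\cD[V']$, whose edges are the pairs $(e,e')$, and with
\[
R_{(e,e')}=R_e\lr{R_{e'}}
\qquad\text{and}\qquad
\ph_{(e,e'),i}(a,f)=(\id\otimes\ph_{e',i})(f_e).
\]
Moreover, $(\cD\cD')[X]\cong\cD[\cD'[X]]$, naturally in $X$.
\end{lem}

\begin{proof}
By~(\ref{E:Seq}) and~(\ref{E:Pt}), the algebra $\cD[V']$ has finitely many ideals. Its primitive quotients are those of $V$ and the algebras $R_e\lr{V''/v}$, for $v\in\Prim(V'')$. These are uniserial by Lemma~\ref{L:Uni}. The kernel of $\ph_{(e,e'),i}$ is the preimage of $e(j)$ if $e'(i)=\ker\chi_j$, and is the kernel of a map~(\ref{E:Pt}) otherwise. The two maps $\ph_{(e,e'),i}$ agree modulo $R_e^\circ\otimes R_{e'}^\circ$. They are surjective modulo this ideal, because $V\to R_e/R_e^\circ$ and $V''\to R_{e'}/R_{e'}^\circ$ are surjective. So $\cD\cD'$ is a complex.

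Taking components gives a natural homomorphism $\cD[\cD'[X]]\to(\cD\cD')[X]$. Both algebras are extensions of $\cD[V']$ by $\bigoplus_{e,e'} R_e^\circ\otimes R_{e'}^\circ\otimes X_\bullet$, and the homomorphism is the identity on the ideal and on the quotient.
\end{proof}

Given ideals $L_0,L_1\subset V$ with $L_0\cap L_1=0$, we say that a vertex has \emph{color} $i$ if it does not contain $L_i$. Vertices are prime, so each has at most one color. An edge is \emph{mixed} if its ends have different colors.

\begin{lem}\label{L:Cut}
Let $\cD$ be a complex, and let $X$ be an interval with a cut $(Y_0,Y_1)$ and remainder $\ov X$. Let $L_0,L_1\subset V$ be ideals with $L_0\cap L_1=0$, such that no edge has exactly one colored end. Put
\[
I=\{(a,f)\in\cD[X]\colon a\in L_0+L_1,\text{ and }f_e=0\text{ if $e$ has no colored end}\}.
\]
Then there are ideals $J_0,J_1\subset I$ such that:
\begin{enumerate}
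\item $J_0\cap J_1=0$, and the image of $J_i$ in $V$ is $L_i$.
\item If $(a,f)\in J_i$ and no end of $e$ has color $i$, then $f_e=0$.
\item The components along the mixed edges induce an isomorphism
\[
I/(J_0+J_1)\cong\bigoplus_{e\text{ mixed}}R_e^\circ\otimes\ov X.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $J_i$ consist of those $(a,f)$ with $a\in L_i$ which satisfy~(2), and for which $f_e\in R_e^\circ\otimes Y_j$ whenever $e$ is mixed and $e(j)$ has color $i$. Clearly $J_0\cap J_1=0$.

If $e$ is mixed, each $L_i$ is killed by one of the maps $\ph_{e,j}$, so it has zero image in $R_e/R_e^\circ$. Hence $f_e\in R_e^\circ\otimes X$ for $(a,f)\in I$. We obtain a homomorphism from $I$ to the direct sum in~(3), which vanishes on $J_0+J_1$. It is already surjective on the ideal $\bigoplus_{e\text{ mixed}}R_e^\circ\otimes X_\bullet$. In particular, its kernel maps onto $L_0+L_1$.

Let $(a,f)$ be in the kernel, and write $a=a_0+a_1$ with $a_i\in L_i$. If both ends of $e$ have color $i$, assign $f_e$ to $a_i$. If $e$ is mixed, write $f_e=f_e^0+f_e^1$ with $f_e^j\in R_e^\circ\otimes Y_j$, and assign $f_e^j$ to $a_i$, where $i$ is the color of $e(j)$. The boundary conditions hold, since $\ph_{e,j}(a_i)=0$ unless $e(j)$ has color $i$, and since $\chi_{1-j}(Y_j)=0$. This expresses $(a,f)$ as an element of $J_0+J_1$, and proves (1) and~(3).
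\end{proof}

\section{Groups with infinitely many components}\label{S:Neg}

We construct an interval with a $G$-action which has many null cuts, although all of its invariant cuts are essential. The null cuts will give extremal richness through Proposition~\ref{P:Crit}. The essential cuts will obstruct it in the fixed point algebra. The underlying geometry, in which edges are repeatedly replaced by parallel paths, is that of the familiar diamond graphs.

We use one consequence of the K\"unneth theorem~\cite{RS}. If $P$ satisfies the Universal Coefficient Theorem (UCT), then the product of elements of infinite order in $K_0(P)$ and $K_0(X)$ has infinite order in $K_0(P\otimes X)$. Let $K^+$ be the unitization of the compact operators. It is uniserial, and it embeds unitally in $\OI$.

\begin{lem}\label{L:Blocks}
Let $H$ be a nontrivial finite group. There are C*-algebras as follows, all satisfying the UCT.
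\begin{enumerate}
\item A uniserial algebra $R$ with an action $\bt$ of $H$, such that $R^\circ$ and $Q=R/R^\circ$ are Kirchberg algebras. The group $K_0(R^\circ)$ is free on elements $\dt_g$, for $g\in H$, with $(\bt_s)_*\dt_g=\dt_{sg}$. Each $\dt_g$ maps to $[1]\in K_0(R)$, which has infinite order.
\item A simple unital algebra $S$ with an action of $H$, also called $\bt$, which contains $R^+=R\lr{K^+}$ unitally and equivariantly, and such that $[1]\in K_0(S)$ has infinite order.
\item A uniserial algebra $T$ with $[1]=0$ in $K_0(T)$, and a unital embedding $\theta\colon R\to T$ inducing an isomorphism $Q\cong T/T^\circ$. For $g\ne1$, the class $[1]$ has infinite order in $K_0(P_g)$, where
\[
P_g=\{(t,t')\in T\oplus T\colon t'+T^\circ=\bt_g(t+T^\circ)\text{ in }Q\}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Lambda$ be the graph with vertices $v_g$ and $w_g$, for $g\in H$, and the following edges. The vertex $v_g$ emits two loops, one edge to each other $v_k$, and one edge to $w_g$. The vertex $w_g$ emits infinitely many edges to each $w_k$. The group $H$ acts by left translation. We use the standard results on ideals and K-theory of graph algebras~\cite{DT1,DT2}, and identify vertices with their projections.

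The graph satisfies Condition~(K). Its only nontrivial hereditary saturated set is $\{w_g\colon g\in H\}$, and there are no breaking vertices. So $C^*(\Lambda)$ has exactly one nontrivial ideal. This ideal and the quotient are Kirchberg algebras satisfying the UCT. The $K_0$-group of the ideal is free on the $[w_g]$. The group $K_0(C^*(\Lambda))$ is generated by the vertices, with one relation for each vertex emitting finitely many edges. With $p=\sum_kv_k$, these relations say that $[p]+[w_g]=0$. So the group is free on the $[v_k]$. The projection $p$ is full and invariant. Take $R=pC^*(\Lambda)p$ and $\dt_g=-[w_g]$. This proves~(1). By exactness,
\begin{equation}\label{E:Ind}
\partial(K_1(Q))=\Big\{\sum\nolimits_gm_g\dt_g\colon\sum\nolimits_gm_g=0\Big\}.
\end{equation}

For~(2), form $\Lambda^+$ by adding an edge from $w_g$ to $v_g$ for each $g$. Then $C^*(\Lambda^+)$ is simple, and it contains $C^*(\Lambda)$ equivariantly. The relations for $K_0$ are unchanged. Take $S=pC^*(\Lambda^+)p\otimes\OI$, with the trivial action on $\OI$.

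For~(3), the UCT and the Kirchberg--Phillips existence theorem~\cite{Ph} give an injective endomorphism $\theta$ of the stable Kirchberg algebra $R^\circ$ such that $\theta_*$ kills $\dt_1$ and fixes the other $\dt_g$. Let $T^\circ$ be the hereditary subalgebra generated by its range. Then $\theta\colon R^\circ\to T^\circ$ is nondegenerate, so it extends to a unital embedding of $R$ in $M(T^\circ)$. Set $T=\theta(R)+T^\circ$. Since $R^\circ$ is nonunital, so is $T^\circ$. Hence $\theta^{-1}(T^\circ)=R^\circ$ and $T/T^\circ\cong Q$. The class $[1_T]$ is the image of $\theta_*\dt_1=0$.

Let $g\ne1$. The map $r\mapsto(\theta(r),\theta\bt_g(r))$ is a morphism from the extension $R$ of $Q$ to the extension $P_g$ of $Q$. On the ideals it induces a map $\Theta\colon K_0(R^\circ)\to K_0(T^\circ\oplus T^\circ)$, with kernel $\Z\dt_1\cap\Z\dt_{g^{-1}}=0$. If $m[1]=0$ in $K_0(P_g)$, then $\Theta(m\dt_1)\in\Theta(\partial K_1(Q))$. So $m\dt_1\in\partial K_1(Q)$, and $m=0$ by~(\ref{E:Ind}). Finally, the UCT passes to extensions.
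\end{proof}

\begin{exa}\label{X:Pat}
We define a pattern $\cD_H$. Write $H=\{k_1,\ldots,k_n\}$, and let $R^+\to R$ be induced by the character of $K^+$. An element $a\in V''$ consists of $a_-,a_+\in R^+$ and of $a_{g,j}\in R$, for $g\in H$ and $0\le j\le n$, subject to two conditions:
\begin{itemize}
\item For every $g$, the images of $a_-$ and $a_+$ in $R$ are $a_{g,0}$ and $a_{g,n}$.
\item All $a_{g,j}$ have the same image $q(a)$ in $Q$.
\end{itemize}
The primitive quotients of $V''$ are copies of $Q$, $R$, and $R^+$.

There are two \emph{outer} edges, both with algebra $S$. For $a\in V'=\C\oplus V''\oplus\C$, the pairs $(\ph_{e,0}(a),\ph_{e,1}(a))$ for these edges are $(\chi_0(a)1,\,a_-)$ and $(a_+,\,\chi_1(a)1)$. There is also an \emph{inner} edge $(g,j)$ for each $g\in H$ and $1\le j\le n$. It has algebra $T$ and maps
\[
\ph_{(g,j),0}(a)=\theta\bt_{gk_j}^{-1}(a_{g,j-1})
\qquad\text{and}\qquad
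\ph_{(g,j),1}(a)=\theta\bt_{gk_j}^{-1}(a_{g,j}).
\]
Thus the outer edges are joined by $n$ parallel paths, each made of $n$ inner edges.

The group $H$ acts on $V'$ by $(s\cdot a)_{sg,j}=\bt_s(a_{g,j})$ and $(s\cdot a)_\pm=\bt_s(a_\pm)$, fixing the summands $\C$. We have $\ph_{(sg,j),i}(s\cdot a)=\ph_{(g,j),i}(a)$. So if $H$ is a quotient of $G$, an action $\gamma$ of $G$ on an interval $X$ induces an action on the interval $\cD_H[X]$. On the outer edges it is $\bt_s\otimes\gamma_s$. On the inner edges it is given by $(s\cdot f)_{(sg,j)}=(\id\otimes\gamma_s)(f_{(g,j)})$.
\end{exa}

On the outer edges, the element $\zt$ of $\cD_H[X]$ has components $\zt/2$ and $(1+\zt)/2$. On the inner edges it is $\frac12$. So if $C\to X$ is injective, then so is $C\to\cD_H[X]$.

\begin{lem}\label{L:Null}
If $C\to X$ is injective, then $\cD_H[X]$ has a null cut.
\end{lem}

\begin{proof}
Cut $X$ by the ideals generated by $(\frac12-\zt)_+$ and $(\zt-\frac12)_+$. The remainder $\ov X$ is nonzero. For $g\in H$, define $j(g)$ by $gk_{j(g)}=1$. Let $L_0\subset V'$ be given by the vanishing of $\chi_1(a)$, of $a_+$, and of the $a_{g,j}$ with $j\ge j(g)$. Let $L_1$ be given by the vanishing of $\chi_0(a)$, of $a_-$, and of the $a_{g,j}$ with $j<j(g)$. Then $L_0\cap L_1=0$ and $L_0+L_1=\ker q$. All ends are colored, and the mixed edges are the $(g,j(g))$.

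Lemma~\ref{L:Cut} gives a cut $(J_0,J_1)$ of $\cD_H[X]$. On a mixed edge we have $\bt_{gk_j}=\id$, so the image of $f_e$ in $Q$ is $q(a)$. By Lemma~\ref{L:Cut}(3), the remainder is therefore the algebra of all $n$-tuples in $T\lr{\ov X}$ whose entries have the same image in $Q$. It contains $T$ unitally, on the diagonal. Since $[1_T]=0$, the cut is null.
\end{proof}

\begin{lem}\label{L:Ess}
Let $H=G/N'$, and let $N\subset G$ be a subgroup with $N'\subsetneq N$. Suppose that $G$ acts on an interval $X$, and that all $N'$-invariant cuts of $X$ are essential. Then all $N$-invariant cuts of $\cD_H[X]$ are essential.
\end{lem}

\begin{proof}
Let $(J_0,J_1)$ be an $N$-invariant cut. It suffices to find a unital homomorphism from $\cD_H[X]$, vanishing on $J_0+J_1$, to an algebra in which $[1]$ has infinite order. Color the vertices using the images of $J_0$ and $J_1$ in $V'$. If an end of some edge has no color, the quotient at that end is such a homomorphism, with target $\C$, $R$, or $R^+$. So assume that all ends are colored.

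The vertex $\ker\chi_i$ has color $i$. The vertices given by $a_-$ and by $a_{1,0}$ have the same color, since one contains the other. The same holds for $a_+$ and $a_{1,n}$. Follow the first outer edge, the edges $(1,1),\ldots,(1,n)$, and the second outer edge. We find an edge $e$ such that $e(0)$ has color $0$ and $e(1)$ has color $1$.

For $(a,f)\in J_i$ we then have $\ph_{e,1-i}(a)=0$, so $f_e\in R_e^\circ\otimes\ker\chi_{1-i}$. Let $R_e^\circ\otimes Y_i$ be the ideal of $R_e^\circ\otimes X$ generated by these elements. Then $\chi_i(Y_i)\ne0$ and $\chi_{1-i}(Y_i)=0$. In particular, $Y_0\cap Y_1\subset X_\bullet$. Since $J_0(R_e^\circ\otimes X_\bullet)J_1=0$ in $\cD_H[X]$, we have $Y_0X_\bullet Y_1=0$. It follows that $Y_0\cap Y_1=0$. The group $N'$ acts on the $e$-component by $\id\otimes\gamma$. So $(Y_0,Y_1)$ is an $N'$-invariant cut of $X$, and $[1]$ has infinite order in $K_0(\ov X)$, where $\ov X$ is its remainder.

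Taking the $e$-component gives a unital homomorphism $\kappa\colon\cD_H[X]\to R_e\lr{\ov X}$ which vanishes on $J_0+J_1$. If $e$ is outer, its target is $S\otimes\ov X$, and we are done by the K\"unneth theorem.

Suppose that $e=(1,j)$. Choose $s\in N\setminus N'$. By invariance, the homomorphism $y\mapsto(\kappa(y),\kappa(s\cdot y))$ vanishes on $J_0+J_1$. For $y=(a,f)$, its two entries have images $\bt_{k_j}^{-1}(q(a))$ and $\bt_{k_j}^{-1}\bt_s(q(a))$ in $Q$. So it takes values in $P_g\otimes\ov X$, where $g=k_j^{-1}sk_j$ is a nontrivial element of $H$. Lemma~\ref{L:Blocks}(3) and the K\"unneth theorem finish the proof.
\end{proof}

The next example is a version of the model actions in~\cite{G2}.

\begin{exa}\label{X:W}
Choose a sequence $(g_n)$ in $G$ all of whose tails are dense. Let $W_0=\varinjlim C(G,M_{2^n})$, with maps $f\mapsto\operatorname{diag}(f,f(\,\cdot\,g_n))$. A nonzero function becomes nowhere zero at a later stage, so $W_0$ is simple. It has a tracial state. Left translation defines an action of $G$ on $W_0$. The centers of the stages are copies of $C(G)$, and they show that this action has the Rokhlin property. Put $W=W_0\otimes\OI$, with the trivial action on $\OI$. Then $W$ is simple and satisfies the UCT, and $[1_W]$ has infinite order. For every action of $G$ on a unital algebra $B$, the diagonal action on $B\otimes W$ has the Rokhlin property.
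\end{exa}

\begin{ntn}\label{N:A}
Suppose that $G$ has infinitely many components. The quotient of $G$ by its identity component is an infinite profinite group. So there are open normal subgroups $G=N_0\supsetneq N_1\supsetneq\cdots$. For $k\ge1$, put $\cD_k=\cD_{G/N_k}$. Define intervals with actions of $G$ by
\[
X_{n,n}=C
\qquad\text{and}\qquad
X_{k-1,n}=\cD_k[X_{k,n}]\quad(1\le k\le n),
\]
with the trivial action on $C$. The morphism $C\to\cD_{n+1}[C]$ induces equivariant embeddings $X_{k,n}\to X_{k,n+1}$. Let $X_k=\varinjlim_nX_{k,n}$. Then $X_k=\cD_{k+1}[X_{k+1}]$.

From here on, $R$ is the algebra of Lemma~\ref{L:Blocks}(1) for the group $\Z/2\Z$, with $G$ acting trivially. Set
\[
B=R\lr{X_0}
\qquad\text{and}\qquad
A=B\otimes W.
\]
The algebra $A$ is separable, unital, nuclear, and purely infinite. The diagonal action $\af$ of $G$ on $A$ has the Rokhlin property.

We have $R\lr X=\cE_0[X]$ for the complex $\cE_0$ with one edge, edge algebra $R$, and vertex algebra $\{(r,r')\in R\oplus R\colon r-r'\in R^\circ\}$. Put $\cE_n=\cE_{n-1}\cD_n$. By Lemma~\ref{L:Comp}, $B=\cE_n[X_n]$ for every $n$. The subalgebras $B_n=\cE_n[C]$ increase and have dense union in $B$.
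\end{ntn}

\begin{lem}\label{L:IP}
Every ideal of $A$ is generated by projections.
\end{lem}

\begin{proof}
Every ideal of $A$ is $I\otimes W$ for an ideal $I$ of $B$, and $I$ is the closure of $\bigcup_m(I\cap B_m)$. Let $y\in B_m$ be positive and let $\ep>0$. We will find a positive $b$ in some $B_{n+1}$ such that:
\begin{enumerate}
\item The nonzero values of $\|b+P\|$, for $P\in\Prim(B_{n+1})$, are bounded away from zero.
\item The ideal generated by $b$ lies between those generated by $(y-\ep)_+$ and by~$y$.
\end{enumerate}
This suffices. Indeed, by~(1), $b$ and $(b-\dt)_+$ generate the same ideal for small $\dt>0$. So the ideal of $A$ generated by $b\otimes1$ has compact primitive ideal space, and hence is generated by a projection.

In passing from $B_n$ to $B_{n+1}$, a component $f_e$ is replaced by the functions $f_e(t/2)\otimes1$ and $f_e((1+t)/2)\otimes1$, and by constants. So we can choose $n\ge m$ such that $y=(a,f)\in\cE_n[C]$ satisfies $\|f_e(t)-f_e(t')\|<\ep/2$ for all $e,t,t'$.

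Let $\Gamma=\cD_{n+1}[C]$. Consider an element of the vertex algebra of $\cD_{n+1}$ for which $\chi_0$ takes the value $1$, the coordinate $a_-$ is a positive element of norm one with zero image in the next quotient of $K^+$ (that is, $a_-$ lies in the smallest nonzero ideal of the algebra in Lemma~\ref{L:Blocks}(2)), and all other coordinates are zero. Let $\eta_0\in\Gamma$ be its image under $\sigma$. Its component along the first outer edge is $(1-t)1+ta_-$, and its other edge components vanish. So $\eta_0$ has norm $0$ or $1$ in every irreducible representation. Define $\eta_1$ in the same way using $a_+$ and $\chi_1$. Then $\chi_i(\eta_i)=1$ and $\chi_{1-i}(\eta_i)=0$.

Put $c=(a-\ep/2)_+$, and define $b=(c,(b_e))\in\cE_n[\Gamma]=B_{n+1}$ as follows. If $\ph_{e,0}(c)$ and $\ph_{e,1}(c)$ are both zero or both nonzero, let $b_e=\sigma(c)_e$. If only $\ph_{e,i}(c)$ is nonzero, then it lies in $R_e^\circ$, and we let $b_e=\ph_{e,i}(c)\otimes\eta_i$.

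We check (1) and~(2) using~(\ref{E:Pt}). There are finitely many vertices, and at these there is nothing to prove. Under a map~(\ref{E:Pt}), the norm of $b$ is zero or at least half the smallest nonzero value of $\|\ph_{e,i}(c)\|$. This gives~(1). If $\|f_e(t)\|>\ep$ for some $t$, then both $\ph_{e,i}(c)$ are nonzero, so $b$ is nonzero under all maps~(\ref{E:Pt}) for the edge $e$. If $b_e\ne0$, then $\|f_e(i)\|>\ep/2$ for some $i$, so $f_e$ is nowhere zero. This gives~(2).
\end{proof}

\begin{prp}\label{P:Rich}
The algebra $A$ is extremally rich.
\end{prp}

\begin{proof}
We verify the remaining hypothesis of Proposition~\ref{P:Crit}. Let $p_0,p_1\in A$ be projections generating ideals $I_0\otimes W$ and $I_1\otimes W$. Put $I=I_0+I_1$, and let $z\in K_0(I\otimes W)$. For large $n$, we may assume that $p_i\in B_n\otimes W$, and that $z$ comes from $K_0((I\cap B_n)\otimes W)$. Write $B=\cE_n[X]$ with $X=X_n$, and let $V$ be the vertex algebra of $\cE_n$.

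Let $M_i$ be the image of $I_i$ in $V$. The component of $p_i$ along an edge is a continuous path of projections, so it is zero or nowhere zero. Let $E_i$ be the set of edges on which it is nonzero. For $j=0$ and for $j=1$, we have $e\in E_i$ if and only if $\ph_{e,j}(M_i)\ne0$. By the description of the primitive ideals in~(\ref{E:Pt}),
\begin{equation}\label{E:Ii}
I_i=\{(a,f)\in B\colon a\in M_i,\text{ and }f_e=0\text{ for }e\notin E_i\}.
\end{equation}

Let $U$ be the set of vertices not containing $M_0+M_1$. The vertices containing a given $v\in U$ form a chain. Let $\tau(v)$ be the largest member of this chain which lies in $U$. If $v'\subset v$ is a vertex, then $v'\in U$ and $\tau(v')=\tau(v)$. So the fibers of $\tau$ are open in the finite space $\Prim(V)$, and they give a direct sum decomposition of $M_0+M_1$. For some $i$, the vertex $\tau(v)$ does not contain $M_i$, and then neither does any vertex in its fiber. Thus each summand lies in $M_0$ or in $M_1$. Hence $M_0+M_1=L_0\oplus L_1$ with ideals $L_i\subset M_i$.

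The edges in $E_0\cup E_1$ have two colored ends, and the other edges have none. By Lemma~\ref{L:Null}, $X=\cD_{n+1}[X_{n+1}]$ has a null cut, with remainder $\ov X$. Apply Lemma~\ref{L:Cut} to this cut. By (\ref{E:Seq}) and~(\ref{E:Ii}), the ideal called $I$ there is our $I$. We obtain $J_0,J_1$, and we put $J=J_0+J_1$.

An edge with an end of color $i$ is in $E_i$. So $J_i\subset I_i$, and every mixed edge is in $E_0\cap E_1$. Therefore each $I_i$ contains $R_e^\circ\otimes X_\bullet$ for all mixed $e$, whence $I_0+J=I=I_1+J$.

Finally, the component of the image of $z$ at a mixed edge $e$ is in the range of
\[
K_0(R_e^\circ\otimes C\otimes W)\longrightarrow K_0(R_e^\circ\otimes\ov X\otimes W).
\]
The unital map $C\to\ov X$ is homotopic to $f\mapsto f(0)1$. So this range consists of products with $[1_{\ov X}]=0$. Thus $z$ vanishes in $K_0((I/J)\otimes W)$, and the ideals $J_i\otimes W$ are as required.
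\end{proof}

\begin{prp}\label{P:Poor}
The algebra $A^G$ is not extremally rich.
\end{prp}

\begin{proof}
By Lemma~\ref{L:Ess} and downward induction on $k$, all $N_k$-invariant cuts of $X_{k,n}$ are essential. Consider a $G$-invariant cut of $X_0$. For large $n$, its intersection with $X_{0,n}$ is an invariant cut, and its remainder is the direct limit of the remainders of these cuts. So all $G$-invariant cuts of $X_0$ are essential.

Every class in $K_1(Q)$ is represented by a unitary in $Q$~\cite{Cu}. By~(\ref{E:Ind}), we can therefore choose a unitary $u\in Q$ whose index $\dt\in K_0(R^\circ)$ has infinite order. Multiply a lift of $u$ on the left by $1-p$, where $p\in R^\circ$ is a nonzero projection, and apply Lemma~\ref{L:Left}. This gives a left invertible lift $x_0\in R$ of $u$. Similarly there is a right invertible lift $x_1$. Set
\[
x=\big(x_0\otimes(1-\zt)+x_1\otimes\zt\big)\otimes1_W\in A^G.
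\]
This element is invertible modulo the ideal $U=R^\circ\otimes X_0\otimes W$, with index $\dt\otimes[1_{X_0}]\otimes[1_W]$. Write $\chi_i$ also for the induced maps $A\to R\otimes W$. Then $\chi_i(x)=x_i\otimes1$.

Suppose that $y\in A^G$ is quasi-invertible and sufficiently close to $x$. Then $y$ is invertible modulo $U$, with the same index. Also $\chi_0(y)$ is left invertible and $\chi_1(y)$ is right invertible. Neither is invertible, because both have index $\dt\otimes[1_W]\ne0$. Let $q_0$ be the cokernel projection of $y$ and let $q_1$ be its kernel projection. These are invariant projections in $U$, and $\chi_i(q_i)\ne0$. By Lemma~\ref{L:Av}(2), $q_0Aq_1=0$.

The ideal generated by $q_i$ has the form $R^\circ\otimes Y_i\otimes W$. We have shown that $(Y_0,Y_1)$ is a $G$-invariant cut of $X_0$. Let $\ov X$ be its remainder. The index $[q_1]-[q_0]$ of $y$ maps to zero in $K_0(R^\circ\otimes\ov X\otimes W)$. But its image is $\dt\otimes[1_{\ov X}]\otimes[1_W]$, which has infinite order by the K\"unneth theorem. This is a contradiction.
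\end{proof}

\begin{thm}\label{T:Main}
For a second countable compact group $G$, the following are equivalent:
\begin{enumerate}
\item $G$ has finitely many connected components.
\item For every action $\af$ of $G$ with the Rokhlin property on a $\sigma$-unital extremally rich C*-algebra $A$, both $A^G$ and $C^*(G,A,\af)$ are extremally rich.
\item For every action $\af$ of $G$ with the Rokhlin property on a separable, unital, nuclear, purely infinite, extremally rich C*-algebra $A$, the crossed product $C^*(G,A,\af)$ is extremally rich.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{T:Pos} shows that (1) implies~(2), and (2) clearly implies~(3). If (1) fails, take $A$ and $\af$ as in Notation~\ref{N:A}. Then $A$ is extremally rich by Proposition~\ref{P:Rich}, and $A^G$ is not, by Proposition~\ref{P:Poor}. Since $A^G$ is a corner of $C^*(G,A,\af)$, the crossed product is not extremally rich either.
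\end{proof}

\end{document}
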